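\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Pp}{\mathbb P}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Leftmost paths in random simple triangulations\\ are geodesic up to a bounded error}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A simple triangulation of the sphere has a canonical orientation, whose leftmost paths lead to the root. Their lengths can be read on the Poulalhon--Schaeffer tree and serve as a substitute for graph distances. For a uniform triangulation of size $n$, the error in this substitution was known to be $o(n^{1/4})$. We determine its true order. At a uniformly chosen vertex the error has an exponential tail, uniformly in $n$, and its maximum over all vertices is of order $\log n$. The main step bounds the error at a vertex by the number of its ancestors that are selected by a one-sided exploration of the tree.
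\end{abstract}

\section{Introduction}

\subsection{Some definitions}

A \emph{simple triangulation} is a plane graph without loops or multiple edges in which all faces have degree three. We root it by naming its outer vertices $A,B,\rho$, and we write $d$ for the graph distance. A \emph{$3$-orientation} directs the inner edges so that each inner vertex has outdegree three. Such orientations exist and are equivalent to Schnyder woods~\cite{Sch}. Exactly one of them has no counterclockwise directed cycle (see~\cite{Fel}). We call it \emph{canonical}, and complete it by $\rho\to A$, $\rho\to B$ and $B\to A$.

The \emph{leftmost path} $P(e)$ starts with the directed edge $e$ and takes the leftmost outgoing edge at each vertex, until it stops at $A$. The \emph{excess} of an inner vertex $v$ is
\[
X(v)=\max\{|P(e)| : e \text{ leaves } v\}-d(v,A),
\]
where $|P|$ is the number of edges of $P$. Throughout, $c$ and $C$ are positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

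\subsection{Distances in random triangulations}

In Schaeffer's encoding of quadrangulations by labeled trees, the labels are exactly the distances to a marked vertex. This fact underlies the $n^{1/4}$ scaling found by Chassaing and Schaeffer~\cite{CS} and the convergence to the Brownian sphere proved by Le Gall~\cite{LG} and Miermont~\cite{Mie}.

Simple triangulations are also encoded by trees, through the bijection of Poulalhon and Schaeffer~\cite{PS}. There the labels measure leftmost paths, which can be three times longer than geodesics. Addario-Berry and Albenque overcame this difficulty in their proof of convergence to the Brownian sphere. Let $G_n$ be a uniform rooted simple triangulation with $n+2$ vertices.

\begin{theorem}[Addario-Berry and Albenque~\cite{ABA}]
The ratio $\max_v X(v)/n^{1/4}$ in $G_n$ tends to $0$ in probability.
\end{theorem}

Their proof shows that an excess comparable to the diameter would force a short cycle separating two large parts of the map. Albenque, Holden and Sun~\cite{AHS} adapted the comparison to triangulations of polygons, again at the scale of the diameter. More recently, Addario-Berry, Hogan, Michel and Scott~\cite{AHMS} pointed out a close link between leftmost walks and geodesics to the boundary in the half-plane triangulation. To our knowledge, the actual size of the excess in $G_n$ has remained open.

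\subsection{Main results}

We show that the typical excess does not grow with $n$ at all.

\begin{theorem}\label{th:typical}
There are constants $c,C>0$ such that, for all $n\ge2$ and $k\ge0$, a uniform inner vertex $V_n$ of $G_n$ satisfies
\[
\Pp(X(V_n)\ge k)\le Ce^{-ck}.
\]
\end{theorem}

We also obtain the order of the largest excess.

\begin{theorem}\label{th:max}
There is a constant $C$ such that, with probability tending to one,
\[
0.29\log n\le \max_v X(v)\le C\log n .
\]
\end{theorem}

\begin{remark}
The law of $G_n$ is invariant under uniform rerooting. A union bound in Theorem~\ref{th:typical} therefore gives the upper bound of Theorem~\ref{th:max} for all choices of the root simultaneously. We do not determine whether $\max_vX(v)/\log n$ converges.
\end{remark}

The proof takes place in the tree. We show that a path from $v$ can improve on the labels only at certain ancestors of $v$, and by at most two units at each of them. These ancestors are found by an exploration that looks at one side of the ancestral line only. Each time the exploration finds one, it has a fixed positive chance of finding only a few more.

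Two ideas come from earlier work. Curien, M\'enard and Miermont~\cite{CMM} proved that geodesic rays in the infinite quadrangulation meet the spine of its Schaeffer tree finitely often. Section~\ref{sec:cuts} establishes a statement of the same kind. The rational formulas of Section~\ref{sec:spine} are of the type found by Bouttier, Di Francesco and Guitter~\cite{BDG}, and different barriers on the two sides of a branch appear in~\cite{BG}.

\subsection*{Structure of the paper}

Section~\ref{sec:bij} recalls the bijection. Section~\ref{sec:det} contains the deterministic bound on the excess. In Section~\ref{sec:spine} we decompose a pointed tree along an ancestral line, and in Section~\ref{sec:cuts} we analyze the exploration when the size of the tree is not fixed. Section~\ref{sec:proof} conditions on the size and proves both theorems.

\section{Bijection between simple triangulations and labeled trees}\label{sec:bij}

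\subsection{Labeled trees}

A \emph{labeled tree} is a finite rooted plane tree $T$ with integer labels $m(v)$ such that the labels of the children of $v$ lie in $\{m(v)-1,m(v),m(v)+1\}$ and are non-decreasing from the first child to the last. The children thus form three \emph{groups}, possibly empty. We separate the groups by two dangling half-edges, the \emph{stems} of $v$. We write $T_v$ for the subtree formed by $v$ and its descendants. Ancestors are always strict.

The clockwise contour lists the corners of $T$, where both edges and stems separate corners. It begins and ends at the root, whose initial corner is split in two. Label the corners of $v$ by $m(v)$ before its first stem, by $m(v)+1$ between its stems, and by $m(v)+2$ after its second stem. Along the contour, the label increases by one across a stem and decreases by one along an edge. The two corners of a vertex adjacent to a child $u$ both have label $m(u)+1$.

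\subsection{Closure procedure}

Consider a stem preceded by a corner of label $k$. Its \emph{target} is the first later corner of label $k-1$, if there is one. The stem \emph{passes over} the corners between itself and its target, and these all have label at least $k$. Joining the stems to their targets by non-crossing arcs that follow the contour, and erasing the other stems, gives a plane graph $\overline T$. We still call the new edges stems.

A labeled tree is \emph{positive} if all its labels are at least $1$. It is \emph{balanced} if, in addition, the root and all its children have label $1$. In a balanced tree, a stem without a target has $k=1$ or $k=2$. Join these stems to a new vertex $A$ or $B$ respectively, and add the edge $AB$.

\begin{theorem}[Poulalhon and Schaeffer~\cite{PS}; see~\cite{ABA} for the description by labels]\label{th:PS}
This construction is a bijection from balanced trees with $n$ vertices to rooted simple triangulations with $n+2$ vertices, and the root of the tree becomes $\rho$. Directing tree edges towards $\rho$ and stems away from their origin gives the canonical orientation.
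\end{theorem}

By Tutte's formula~\cite{Tut}, the number of these objects is
\begin{equation}\label{eq:tutte}
\frac{2\,(4n-3)!}{n!\,(3n-1)!}\asymp \Big(\frac{256}{27}\Big)^n n^{-5/2}.
\end{equation}

\subsection{Lengths of leftmost paths}

We give each edge a \emph{height} at each of its endpoints $y$ in the tree:
\begin{itemize}
\item a stem of $y$ has the label of the corner preceding it;
\item a stem landing on $y$ has the label of its target;
\item the edge to a child $u$ has height $m(u)+1$;
\item the edge to the parent has height $m(y)+2$.
\end{itemize}
Heights at $y$ lie in $[m(y),m(y)+2]$. They are non-decreasing in clockwise order, ending with the edge to the parent.

A directed edge of height $k$ at its tail has height $k-1$ at its head, and the leftmost outgoing edge there also has height $k-1$. A leftmost path ends either with a stem of height $1$, or with a stem of height $2$ followed by $BA$. Hence the three leftmost paths from an inner vertex $v$ have lengths $m(v)$, $m(v)+1$ and $m(v)+2$, as shown in~\cite{ABA}. It is therefore enough to study
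\[
D(v)=m(v)-d(v,A)\ge0,
\]
since $X(v)=D(v)+2$.

\section{Labels and distance properties}\label{sec:det}

In this section $T$ is an arbitrary labeled tree.

\subsection{Variation of the labels along a path}

\begin{lemma}\label{lem:edges}
The following hold in $\overline T$.
\begin{enumerate}
\item[(i)] Suppose a stem of $x$ lands on $y$. If $y$ is not an ancestor of $x$, the target is the first corner of $y$. Otherwise it is the corner just after the child $u$ of $y$ with $x\in T_u$.
\item[(ii)] An edge $xy$ with $m(y)\le m(x)-2$ is a stem of $x$ landing on an ancestor of $x$.
\item[(iii)] Suppose a stem, in either direction, joins $x\in T_u$ to a vertex $y\notin T_u$ other than the parent of $u$. Then $m(x)\le m(u)+1$, and the height at $y$ is at most $m(u)+1$. If $x\ne u$, this height is at most $m(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The labels of the corners of $y$ are non-decreasing. So a stem landing on $y$ does so at the first corner of $y$ that follows it, which gives (i).

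For (ii), tree edges change the label by at most one. A stem of $y$ landing on $x$ gives $m(x)\le m(y)$. A stem of $x$ landing on the first corner of $y$ gives $m(y)\ge m(x)-1$. Now apply (i).

For (iii), let $k$ be the height of the stem at its origin. The stem passes over one of the two corners of the parent adjacent to $u$, so $k\le m(u)+1$. Its two heights are $k$ and $k-1$. This gives all the claims, except the last one when the origin is $y$. In that case, if $x\neq u$, the stem also passes over the first corner of $u$, so $k\le m(u)$.
\end{proof}

Fix a vertex $v$. Its \emph{spine} is the path $v=\gamma_0,\gamma_1,\dots,\gamma_J$ to the root. The \emph{gain} of a path of length $t$ from $v$ to $y$ is $m(v)-m(y)-t$.

For $1\le j\le J$, let $H_j$ consist of the subgraph of $\overline T$ induced by $T_{\gamma_{j-1}}$, the edge $\gamma_{j-1}\gamma_j$, and the stems of $T_{\gamma_{j-1}}$ that land on $\gamma_j$. All edges of $H_j$ at $\gamma_j$ have height $\ell_j=m(\gamma_{j-1})+1\le m(\gamma_j)+2$ there. Set
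\[
e_j=m(v)-\ell_j-d_{H_j}(v,\gamma_j),\qquad M_j=\max(0,e_1,\dots,e_{j-1}).
\]

\begin{lemma}\label{lem:gain}
For $1\le j\le J+1$, a path from $v$ in $\overline T$ that avoids all $\gamma_i$ with $i\ge j$ has gain at most $M_j+2$. Moreover $e_j\le M_j+2$ for $j\le J$.
\end{lemma}

\begin{proof}
We use induction on the length. If the last step lowers the label by at most one, it does not increase the gain. Otherwise, by Lemma~\ref{lem:edges}, it goes from some subtree $T_u$ to the parent $w$ of $u$.

If all earlier vertices lie in $T_u$, then $w=\gamma_i$ with $i<j$, the path lies in $H_i$, and its gain is at most $e_i+2$. If not, let $y$ be the last earlier vertex outside $T_u$. Then $m(y)\le m(u)+1\le m(w)+2$, and at least two steps separate $y$ from $w$. So the gain at $w$ is at most the gain at $y$.

Finally, each neighbor $x$ of $\gamma_j$ in $H_j$ has $m(x)\le\ell_j+1$. Applying the first claim to a geodesic of $H_j$ without its last step gives the second.
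\end{proof}

\subsection{An exploration of one side of the spine}

We start at the last corner of $v$ and move forward along the contour. The exploration has \emph{stages}, indexed by the decreasing levels $a=m(v)+2,\,m(v)+1,\dots$

During stage $a$ we repeatedly examine the next corner. Let $y$ be its vertex. If $m(y)>a$, we move on. If $m(y)\le a$, we say that $y$ is \emph{cut}, and we jump to the last corner of $y$. The corners from the examined one to this last one form a \emph{block}, and they all count as reached. Stage $a$ ends after the first block that contains a corner of label at most $a-1$. The exploration stops when the contour is exhausted.

Since levels decrease, a vertex can only be cut the first time it is examined. Let $K(v)$ be the number of ancestors of $v$ that are cut. Let $U_a$ be the set of vertices whose last corner has been reached when stage $a$ begins, including all those whose last corner is at or before the starting point. If the exploration stops earlier, $U_a$ contains all vertices. Thus $U_a\subseteq U_{a-1}$.

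\begin{lemma}\label{lem:explo}
\begin{enumerate}
\item[(i)] Suppose $m(y)\le a$ and some corner of $y$ after the starting point is reached by the end of stage $a$. Then $y\in U_{a-1}$. If $y$ is an ancestor of $v$, it is cut.
\item[(ii)] The first corner of a block of stage $a$ has label in $[a-1,a+2]$. A vertex cut in stage $a$ has label in $[a-3,a]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the corner is reached at a level at least $m(y)$, so it lies in a block of $y$ or of an ancestor of $y$. The second case is impossible when $y$ is on the spine.

For (ii), the corner preceding any corner examined in stage $a$ has label at least $a$. This is clear within a stage and at the starting point. At a change of stage it follows by induction, because the last corner of a block has a label at least that of its first corner. The bounds follow.
\end{proof}

\subsection{Relation with the graph distance}

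The next lemma is the main deterministic step.

\begin{lemma}\label{lem:record}
If $e_j>M_j$, then $\gamma_j$ is cut.
\end{lemma}

\begin{proof}
Write $M=M_j$. Let $Q$ be a geodesic from $v$ to $\gamma_j$ in $H_j$, and let $i<j$ be maximal with $\gamma_i\in Q$. Split $Q$ at $\gamma_i$ into an initial part $Q^-$ and a final part $Q^+$.

Assign a value $\nu$ to each vertex of $Q^+$. For $\gamma_i$ it is the height at $\gamma_i$ of the first edge of $Q^+$. For $\gamma_j$ it is $\ell_j$. For an internal vertex it is the label. Put $g(q)=m(v)-\nu(q)-d_{H_j}(v,q)$. By Lemma~\ref{lem:gain}, $g\le M+2$ on $Q^+$, while $g(\gamma_j)=e_j\ge M+1$.

\medskip\noindent\emph{Step 1. We claim that:}
\begin{enumerate}
\item[(a)] \emph{$g$ is non-increasing along $Q^+$, with values in $\{M+1,M+2\}$;}
\item[(b)] \emph{if $w$ is an internal vertex of $Q^+$, then $Q^+$ does not meet $T_w$ before $w$.}
\end{enumerate}

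Suppose (b) fails at $w$. By the choice of $i$, the path $Q^+$ starts outside $T_w$. Let $yx$ be its first edge entering $T_w$. Then $x\ne w$, and $y$ is not the parent of $w$ because $Q$ is a geodesic. Lemma~\ref{lem:edges}(iii) gives $\nu(y)\le m(w)$. Hence $g(w)\le g(y)-2\le M$.

The first and last steps of $Q^+$ lower $\nu$ by at most one, by Lemma~\ref{lem:edges}(i) and the definition of heights. By Lemma~\ref{lem:edges}(ii), any other step that lowers $\nu$ by two or more ends at a vertex where (b) fails. So every step either does not increase $g$ or ends with $g\le M$. Once $g\le M$, it therefore stays so. Since $g(\gamma_j)>M$, this never happens, and (a) and (b) follow.

In particular $i\ge1$, since $i=0$ would give $g(\gamma_i)\le0$.

\medskip\noindent\emph{Step 2. Around $\gamma_i$, the last edge of $Q^-$ has a larger height than the first edge of $Q^+$, and so comes after it.}

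Let $k$ be the height at $\gamma_i$ of the last edge of $Q^-$. Since $g(\gamma_i)>M$, it suffices to prove
\begin{equation}\label{eq:arrival}
m(v)-k-|Q^-|\le M .
\end{equation}
If $Q^-$ lies in $H_i$, the left side is at most $e_i\le M$. Otherwise we find a vertex $x$ of $Q^-$, lying $t$ steps before $\gamma_i$, with $m(x)-k-t\le-2$. The gain at $x$ is at most $M+2$, so \eqref{eq:arrival} will follow. There are three cases.
\begin{itemize}
\item The last edge is a stem of $\gamma_i$. Its other endpoint $x$ has $m(x)\le k-1$ and $t=1$.
\item The last edge is not a stem of $\gamma_i$, and $k\ge\ell_i$. Then $Q^-$ leaves $T_{\gamma_{i-1}}$ from some $x$ to a vertex other than $\gamma_i$. Here $t\ge2$, and $m(x)\le\ell_i$ by Lemma~\ref{lem:edges}(iii).
\item The last edge is not a stem of $\gamma_i$, and $k<\ell_i$. It lands in, or is immediately followed by, a corner $\kappa$ of $\gamma_i$ with label $k$. Each vertex of $Q^-$ other than $\gamma_i$ has all its corners on one side of $\kappa$. Those of $v$ come after $\kappa$, and those of the penultimate vertex come before. So a stem of $Q^-$ other than its last edge passes over $\kappa$. It lands on a vertex $x$ with $m(x)\le k-1$ and $t\ge1$.
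\end{itemize}

\noindent\emph{Step 3. Some stem of $Q^+$ passes over a corner of $v$.}

By Step 2, $Q^+$ does not start with the edge to the parent of $\gamma_i$. By the choice of $i$, its last edge is therefore a stem, and $Q^+$ forms a simple cycle $Z$ with the part of the spine between $\gamma_i$ and $\gamma_j$.

A corner on which no stem of $Z$ lands is inside $Z$ exactly when an odd number of stems of $Z$ pass over it. Only the last edge of $Q^+$ passes over the last corner of $\gamma_{j-1}$, so this corner is inside $Z$. Following the same side of $Z$ along the spine, we see that the sector at $\gamma_i$ from the first edge of $Q^+$ to the parent edge is inside $Z$.

By Step 2, $Q^-$ arrives in that sector. It meets $Z$ only at $\gamma_i$, so $v$ is inside $Z$. This proves the claim.

\medskip\noindent\emph{Step 4. The path $Q^+$ cannot overtake the exploration.}

We first choose a vertex $z$ of $Q^+$. If $Q^+$ avoids $T_v$, the stem of Step 3 passes over all of $T_v$, and we let $z$ be the vertex on which it lands. Otherwise, let $z$ be the vertex at which $Q^+$ first leaves $T_v$. The edge used is a stem, since $v\notin Q^+$.

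Suppose the chosen stem lands on $z$, at a corner of label $k$. Then $\nu(z)\le k\le m(v)+1$, and stage $k+1$ cannot end before this corner is reached. By Lemma~\ref{lem:explo}(i), $z\in U_k$, and we are done if $z=\gamma_j$. Suppose instead that $z$ is the origin of a stem landing in $T_v$. By (b), $z$ is not an ancestor of $v$, so all its corners precede $v$. Also $\nu(z)\le m(v)+1$ by Lemma~\ref{lem:edges}(iii). In both cases $z\in U_{\nu(z)}$.

Now follow $Q^+$ from $z$. Start with $a=\nu(z)$ and decrease $a$ by one at each step. By (a), the current vertex $q$ always has $\nu(q)\in\{a,a+1\}$. We check by induction that $q\in U_a$. Let $q'$ be the next vertex, so that $m(q')\le a$.

If $qq'$ is a stem of $q$, it passes only over labels at least $a$. Its target is then reached by the end of stage $a$. When $q'=\gamma_j$ this is the case, and Lemma~\ref{lem:explo}(i) shows that $\gamma_j$ is cut.

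It remains to treat $q'\ne\gamma_j$ with $q'\notin U_a$. If $q'$ were an ancestor of $v$, then $T_{q'}$ would contain $T_v$ and every vertex of $U_a$ having a corner after $v$. By the choice of $z$, the path $Q^+$ would already have met $T_{q'}$, contrary to (b). So all corners of $q'$ come after $v$. Either the first of them was reached before stage $a$, or $qq'$ is a stem of $q$. In both cases Lemma~\ref{lem:explo}(i) gives $q'\in U_{a-1}$.
\end{proof}

\begin{lemma}\label{lem:DK}
Every vertex of a balanced tree satisfies $D(v)\le2K(v)+3$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:gain} and~\ref{lem:record}, $M_{J+1}\le2K(v)$. So every path from $v$ in $\overline T$ has gain at most $2K(v)+2$. Stop a geodesic from $v$ to $A$ one step before it first meets $\{A,B\}$. Its last vertex has label at most $2$, so its gain is at least $D(v)-1$.
\end{proof}

\section{Decomposition of pointed trees}\label{sec:spine}

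\subsection{Galton--Watson trees}

Consider the Galton--Watson tree in which the three groups of each vertex have independent sizes, equal to $k\ge0$ with probability $\frac34(\frac14)^k$. It is critical. Given the root label, each labeled tree with $n$ vertices has probability $4(27/256)^n$. From now on a group includes the descendants of its members, and its label is the common label of its members.

Let $R_x$ be the probability that a tree with root label $x$ is positive. Let $F_x$ be the same probability for a group of label $x$. Then $R_0=0$, $F_x=3/(4-R_x)$, and $R_x=F_{x-1}F_xF_{x+1}$ for $x\ge1$. Since the tree is almost surely finite, iteration shows that this system has only one solution in $[0,1]$. Substitution gives
\begin{equation}\label{eq:RF}
R_x=1-\frac3{(x+1)(x+3)},\qquad F_x=1-\frac1{(x+2)^2}\qquad(x\ge0).
\end{equation}

\subsection{The labels of the spine}

Let $\mu$ be the measure on pairs $(T,v)$, with $T$ positive and of root label $1$, that gives each pair the weight $4(27/256)^{|T|}$.

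Suppose a spine vertex has label $x$ and its parent has label $p$. The spine splits the other children of the parent into \emph{left groups}, of labels $p-1,\dots,x$, and \emph{right groups}, of labels $x,\dots,p+1$. There are always four groups in total. Splitting a geometric group at a marked member gives two independent geometric groups and a factor $1/3$. For an integer $b\ge0$, put
\[
w_b(x,p)=\frac13\prod_{i=p-1}^{x}F_i\ \prod_{i=x}^{p+1}F_{i-b}\qquad(|x-p|\le1).
\]
This is the weight of a spine step when left labels must exceed $0$ and right labels must exceed $b$.

Under $\mu$, a sequence of positive spine labels $x_0=r,x_1,\dots,x_J=1$ has weight $R_r\prod_j w_0(x_{j-1},x_j)$. Given this sequence, $T_v$ and all the groups are independent and conditioned to be positive. The number $K(v)$ depends only on the spine labels and the right groups.

For $r\ge k>b$, let $W_b(r,k)$ be the sum of $\prod_jw_b(x_{j-1},x_j)$ over the walks from $r$ stopped at their first visit to $k$. Let $Z(r)$ be the sum of $\prod_jw_0(x_{j-1},x_j)$ over all positive walks from $r$ to $1$.

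\begin{lemma}\label{lem:W}
Uniformly in $r\ge k>b\ge0$,
\[
W_b(r,k)\asymp\frac{k\,(k-b)^2}{r\,(r-b)^2}.
\]
Moreover $Z(r)\asymp r^{-3}$.
\end{lemma}

\begin{proof}
Define
\[
\psi_b(x)=\frac{3(2x-b+4)}{(x+1)(x+3)(x-b+1)(x-b+3)},
\]
so that $b\,\psi_b(x)=R_x-R_{x-b}$. Expand the difference of products $R_p-R_{p-b}$ as a telescoping sum, and use $F_x-F_{x-b}=\frac13F_xF_{x-b}(R_x-R_{x-b})$. We obtain
\[
\psi_b(p)=\sum_{x=p-1}^{p+1}w_b(x,p)\,\psi_b(x)\qquad(p>b).
\]
This is an identity of rational functions, so it also holds for $b=0$.

The weights are at most $1/3$, the function $\psi_b$ is bounded on $[b,\infty)$, and the walk with uniform steps in $\{-1,0,1\}$ is recurrent. By optional stopping, the sum of the transposed products $\prod_jw_b(x_j,x_{j-1})$ over walks from $r$ stopped at $k$ equals $\psi_b(r)/\psi_b(k)$.

For each such walk, the ratio of the original product to the transposed one is
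\[
\prod_{x=k}^{r-1}\frac{w_b(x+1,x)}{w_b(x,x+1)}.
\]
This is bounded above and below, since $\sum_i|\log F_i|<\infty$. The estimate on $W_b$ follows.

For walks from $1$ to $1$ the two products agree. Stopping the transposed walk at $0$ gives $Z(1)\,w_0(0,1)=\psi_0(1)/\psi_0(0)$, so $Z(1)$ is finite. Finally $Z(r)=W_0(r,1)Z(1)$.
\end{proof}

Thus $\mu(m(v)=r)\asymp r^{-3}$, and $\mu$ is finite. Let $\Pp_r$ be $\mu$ conditioned on $m(v)=r$. Under $\Pp_r$ the spine labels form a Markov chain on the positive integers. It moves from $x$ to $p$ with probability $w_0(x,p)Z(p)/Z(x)$, and it stops at state $1$ with probability $1/Z(1)$. All these probabilities are bounded below.

\begin{lemma}\label{lem:barrier}
Let $r>k>b\ge0$. Consider the event that all right groups attached strictly before the first spine vertex of label $k$ contain only labels greater than $b$. Its probability under $\Pp_r$ is at most
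\[
C\Big(\frac{k-b}{\min(k,r-k)}\Big)^2 .
\]
\end{lemma}

\begin{proof}
The right groups of that spine vertex are empty with conditional probability at least $(3/4)^3$. So the probability is at most $C\,W_b(r,k)Z(k)/Z(r)$. By Lemma~\ref{lem:W}, this is at most $C\big(\frac{(k-b)\,r}{k\,(r-b)}\big)^2$. It remains to note that $\frac{r}{k(r-k)}\le\frac2{\min(k,r-k)}$.
\end{proof}

\section{The number of cut ancestors}\label{sec:cuts}

\begin{lemma}\label{lem:K}
For all $r\ge1$ and $k\ge0$, we have $\Pp_r(K(v)\ge k)\le Ce^{-ck}$.
\end{lemma}

\begin{proof}
Let $t$ be a large integer, fixed below. Suppose the exploration has just completed the block of a cut ancestor, of label $x>2t$. We claim that, whatever the past, the following has conditional probability at least some $p>0$ independent of $x$: at most four more ancestors of label greater than $2t$ are cut.

The claim implies that the number of cut ancestors of label greater than $2t$ has a uniform exponential tail. So does the total number of spine vertices of label at most $2t$, because from each of them the chain has a fixed positive chance of descending directly to $1$ and stopping. Hence the claim implies the lemma.

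\emph{A prescribed beginning.} By Lemma~\ref{lem:explo}(ii), the current level is in $[x-1,x+3]$. The unexplored spine and its groups are distributed as under $\Pp_x$.

Require the next five spine labels to be $x+1,\dots,x+5$, and the first four of these vertices to have empty right groups. The level is then still at least $x-1$, and the fifth vertex is not cut. Require also that its first right group begin with one path for each remaining stage $a>x-t$, in order, the path for stage $a$ having labels $x+4,x+3,\dots,a-1$. Each path ends exactly its own stage.

These requirements have probability at least some $p_0(t)>0$. They bring the exploration to the beginning of stage $x-t$, after at most four cut ancestors. We condition on them. For $t\le a\le x-t$,put $\delta(a)=\min(a,x-a)$.

\emph{Blocks are rarely deep.} Condition also on the spine labels. When a block begins, its content is still unexplored. It is either one tree or at most three groups, conditioned to be positive, and by Lemma~\ref{lem:explo}(ii) their labels are within $3$ of $a$.

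So each block ends stage $a$ with conditional probability at least $c$. By \eqref{eq:RF}, it contains a label at most $a-h$ with conditional probability at most $C/h^2$. The expected number of blocks in a stage is thus bounded. Except with probability
\[
C\sum_a\delta(a)^{-4/3}\le Ct^{-1/3},
\]
all labels in the blocks of each stage $a\in[t,x-t]$ exceed $a-\delta(a)^{2/3}$. This threshold is increasing in $a$. On this event, all vertices of right groups reached since the prescribed beginning, up to the end of stage $a$, therefore have labels greater than $a-\delta(a)^{2/3}$.

\emph{The spine rarely catches up.} Fix $s$ and put $h=\lceil2^{2(s+1)/3}\rceil$. Split the levels $a\in[t,x-t]$ with $2^s\le\delta(a)<2^{s+1}$ into $O(2^{s/3})$ intervals of length at most $h$.

Suppose the preceding event holds and an ancestor is cut in a stage belonging to such an interval, with upper end $a^*$. That ancestor has label at most $a^*$. So the spine, started from $x+5$, reaches $a^*$ before its right groups contain a label at most $b=a^*-2h$. For large $t$ we have $b\ge0$. By Lemma~\ref{lem:barrier}, this has probability at most $C(h/2^s)^2\le C2^{-2s/3}$. Summing over the intervals and over $s$ with $2^{s+1}>t$ gives $Ct^{-1/3}$.

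The constants in these two estimates do not depend on $t$ or $x$. Fix $t$ so that their sum is at most $1/2$. With conditional probability at least $1/2$, any further ancestor is then cut at a level below $t$, and so has label below $t$. The claim follows with $p=p_0(t)/2$.
\end{proof}

\section{The excess in uniformly random triangulations}\label{sec:proof}

Let $T^{(n)}$ be the balanced tree associated with $G_n$, and let $V$ be a uniform vertex of $T^{(n)}$. By \eqref{eq:tutte}, the pointed balanced trees of size $n$ have total $\mu$-mass of order $n^{-3/2}$. Hence, for every set $\mathcal E$ of pointed trees,
\begin{equation}\label{eq:transfer}
\Pp\big((T^{(n)},V)\in\mathcal E\big)\le Cn^{3/2}\sum_{r\ge1}r^{-3}\,\Pp_r(\mathcal E,\ |T|=n).
\end{equation}

\subsection{Conditioning on the size}

The left groups play no part in the exploration. We use them to absorb the conditioning.

\begin{lemma}\label{lem:size}
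For all $r\ge4$, $n\geq 1$ and $k\geq 0$, we have $\Pp_r(K(v)\ge k,\ |T|=n)\le Cr^{-4}e^{-ck}$.
\end{lemma}

\begin{proof}
The number $\xi$ of vertices in an unconditioned group satisfies $\Pp(\xi=0)>0$ and $\Pp(\xi=j)\asymp j^{-3/2}$ for $j\ge1$. Hence $|\E e^{i\theta\xi}|\le1-c|\theta|^{1/2}$ on $[-\pi,\pi]$. By \eqref{eq:RF}, conditioning a group of label at least $r/2$ to be positive changes this characteristic function by at most $C/r^2$.

Let $N$ be the minimum of $r^2$ and the time at which the spine first reaches $\lfloor r/2\rfloor$. Each of the first $N$ steps carries a left group of label at least $r/2$. Given the spine labels and the right groups, Fourier inversion bounds the probability of $|T|=n$ by
\[
\int_{-\pi}^{\pi}\exp\big(-cN|\theta|^{1/2}+CN/r^2\big)\,d\theta\le CN^{-2}.
\]

Up to the hitting time, the spine has density at most $Z(\lfloor r/2\rfloor)/Z(r)\le C$ with respect to the walk with uniform steps. Therefore $\Pp_r(N\le s)\le Ce^{-cr^2/s}$, and $\E_rN^{-4}\le Cr^{-8}$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:K} finish the proof.
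\end{proof}

\begin{lemma}\label{lem:low}
For $s\ge1$, we have $\Pp(m(V)\le s)\le C(s\,n^{-1/4})^{1/2}$.
\end{lemma}

\begin{proof}
Reroot $T^{(n)}$, with its stems, at a uniform choice among its $4n-2$ corners. Extend the corner labels periodically along the contour. They have steps $\pm1$ and increase by $2$ in each tour. A corner gives a balanced rooting exactly when it follows the last visit to some level, which happens twice per tour; this is the conjugation argument of~\cite{PS}. So, up to a shift of the labels, the rerooted tree is the Galton--Watson tree conditioned to have $n$ vertices. Rerooting changes the difference of two vertex labels by at most $2$.

In that conditioned tree, given that $V$ has depth $h$, the increments along its spine are independent and uniform in $\{-1,0,1\}$. Indeed, each step carries four groups whatever its increment. The expected number of vertices at depth $h$ is at most $C(h+1)$, as for every size-conditioned critical Galton--Watson tree with finite variance~\cite{Jan}. The probability that the labels of $V$ and of the new root differ by at most $s+2$ is therefore at most
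\[
\sum_{h\le\sqrt n}\frac{C(h+1)}n\cdot\frac{s}{\sqrt{h+1}}+\frac{Cs}{n^{1/4}}\le\frac{Cs}{n^{1/4}}.
\]

On the other hand, this probability is at least $\E[L^2]/(4n^2)$, where $L$ counts the vertices of $T^{(n)}$ with label at most $s$. Since $\Pp(m(V)\le s)=\E[L]/n$, the lemma follows.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{th:typical}]
Fix $c>0$ for which Lemmas~\ref{lem:K} and~\ref{lem:size} both hold, and put $s=n^{1/4}e^{-ck/12}$. If $s\ge4$, then \eqref{eq:transfer} and Lemmas~\ref{lem:size} and~\ref{lem:low} give
\[
\Pp(K(V)\ge k)\le C(s\,n^{-1/4})^{1/2}+Cn^{3/2}s^{-6}e^{-ck}\le Ce^{-ck/24}.
\]
If $s<4$, then $n^{3/2}\le Ce^{ck/2}$. In this case \eqref{eq:transfer} and Lemma~\ref{lem:K} give $\Pp(K(V)\ge k)\le Ce^{-ck/2}$.

By Lemma~\ref{lem:DK}, $X\le2K+5$ at every inner vertex. The vertex $V$ is inner with probability at least $1/2$, so the theorem follows.
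\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:max}]
Theorem~\ref{th:typical} gives $\Pp(\max_vX(v)\ge k)\le Cne^{-ck}$, which proves the upper bound.

For the lower bound, let $L$ be a multiple of $3$. Suppose some subtree $T_{u_0}$ is a path $u_0,\dots,u_L$ with $m(u_i)=m(u_0)+i$. For $i\ge3$, the first stem of $u_i$ lands on $u_{i-3}$. Thus $d(u_L,u_0)\le L/3$, and
\[
D(u_L)\ge D(u_0)+2L/3\ge2L/3 .
\]

Generate the unconditioned Galton--Watson tree in depth-first order from independent triples of group sizes. A run of $L$ triples $(0,0,1)$ followed by $(0,0,0)$ produces such a path, and has probability at least $(27/256)^{L+1}$. Take $L\sim\alpha\log n$ with $\alpha<1/\log(256/27)$. Considering disjoint runs, we see that none occurs among the first $n$ triples with probability at most $\exp(-n^{c})$ for large $n$.

The tree $T^{(n)}$ is obtained by conditioning on an event of probability of order $n^{-5/2}$. It therefore contains such a path with probability tending to one. Since $2/(3\log(256/27))>0.29$, the lower bound follows.
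\end{proof}

\end{document}
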